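\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{MThm}[Thm]{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Var}[Thm]{Variant}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Cons}[Thm]{Construction}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
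\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Gluing data on the Baily--Borel boundary:\\ Hodge modules and \'etale sheaves}
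\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute the gluing data of automorphic sheaves along the Baily--Borel boundary
of a Shimura variety, in the derived categories of mixed Hodge modules and of
\'etale sheaves on the canonical model. This proves, in a stronger form, the Hodge
theoretic and $\ell$-adic statements expected by Wildeshaus.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14G35 (11F75, 14D07, 14F20, 32S35).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $j:M\hookrightarrow M^*$ be the \emph{Baily--Borel compactification} of a
\emph{Shimura variety} of neat level, and $\mu(\BV)$ the local system attached to
an algebraic representation $\BV$ of the underlying group $G$. The boundary
$i:\partial M^*\hookrightarrow M^*$ is the union of strata
$i_a:M_a\hookrightarrow M^*$. For a chain $I=\{a_1\prec\dots\prec a_r\}$ of strata,
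each lying in the closure of the next, put
\[
L_I:=i_{a_1*}i_{a_1}^*\cdots i_{a_r*}i_{a_r}^*
\]
(all functors are derived). The adjunctions $L_Ij_*\mu(\BV)\to L_Jj_*\mu(\BV)$, for
$I\subset J$, govern the way in which $i^*j_*\mu(\BV)$ is assembled from its
restrictions to the strata. They give rise to the \emph{gluing data} of
Wildeshaus \cite{W}. For sheaves in the classical topology, he identifies the
gluing data with restriction maps in group cohomology
\cite[Main Theorem~7.12]{W}. He also expresses the exceptional inverse images to the
strata through group cohomology with compact supports \cite[Main Theorem~8.6]{W}.

The local system $\mu(\BV)$ underlies a variation of Hodge structure, and it has an
$\ell$-adic counterpart on the canonical model. The proofs in \cite{W} take place on
the Borel--Serre compactification, which is not algebraic, and they do not keep track of these
structures. Remarks~7.30 and 8.14 of \cite{W} formulate the expectation that the
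resulting formulae for cohomology sheaves \cite[Theorems~7.28 and 8.13]{W} have Hodge
theoretic and $\ell$-adic variants. We prove that they do, for all Shimura data and
levels considered in \cite{W}.

Let $S$ be the piece of a stratum defined by a rational boundary component. It comes
with a parabolic sub-group $Q_1$ of $G$, with unipotent radical $W_1$, an arithmetic
group $\Gamma$, and a canonical construction $\mu_S$ of sheaves from representations.
Write $\BX:=R\Gamma(W_1,\BV)$. Let $\cF_I$ be the set of chains of type $I$ of admissible
parabolics $Q\succeq Q_1$. Main Theorem~\ref{MT1} provides isomorphisms
\[
i_S^*L_Ij_*\mu(\BV)\;\cong\;\mu_S\,R\Gamma\bigl(\Gamma,\App(\cF_I,\BX)\bigr)
\]
of complexes of mixed Hodge modules, and of $\ell$-adic complexes over the reflex
field. Under them, the adjunction for $I\subset J$ is induced by the forgetful map
$\cF_J\to\cF_I$.

The result goes beyond the expectation of \cite{W} in three respects. First, it is
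an isomorphism of homotopy coherent diagrams in the derived category, and not only
of cohomology sheaves. Second, it extends to \emph{every} composition of the
functors $i_{T*}$, $i_{T!}$, $i_T^*$, $i_T^!$, for locally closed unions $T$ of
strata, and to the localization triangles relating them. In particular,
Main Theorem~\ref{MT2} gives
\begin{align*}
i_S^*i_{T*}i_T^*j_*\mu(\BV)&\cong\mu_S\RHom_\Gamma\bigl(C_\bullet(\cT_T),\BX\bigr),\\
i_S^!i_*i^*j_*\mu(\BV)&\cong\mu_S\RHom_\Gamma(\St,\BX)[1-r-d].
\end{align*}
Here $\cT_T$ is the ordered set of admissible parabolics $Q\succeq Q_1$ whose stratum
lies in $T\subset\partial M^*$, $\St$ is the Steinberg module of the linear part of
$Q_1$, $d$ is the semi-simple $\BQ$-rank of that part, and $r$ is the number of maximal
proper parabolics containing $Q_1$. Third, the \'etale statements also hold with
arbitrary finite coefficients (Variant~\ref{Vtors}). We work in characteristic zero
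throughout, and do not treat integral models.

For $I=\emptyset$, the formula is due to Pink \cite{P2} in the \'etale setting, and
to Burgos--Wildeshaus \cite[Thm.~2.6]{BW} in the Hodge setting. The individual
objects $i_S^*L_Ij_*\mu(\BV)$ are accessible by iterating these theorems, as done by
Morel for Siegel varieties \cite{M}. The object $i_S^!i_*i^*j_*\mu(\BV)$ is
accessible by duality. What is new here is the identification of the \emph{morphisms},
and hence of the objects built from them by taking cones. On the global side,
Harris--Zucker \cite{HZ} showed that the nerve spectral sequence of the
Borel--Serre boundary is one of mixed Hodge structures. A Galois theoretic
counterpart was recently obtained by Fukaya--Kajiwara--Kato--Nakayama \cite{FKKN}.

Like \cite{P2,HZ,BW}, we use a toroidal compactification. From \cite{P2,BW} we take the
idea that a cone decomposition yields a free resolution for $\Gamma$. From
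\cite{HZ} we take the idea of replacing Borel--Serre faces by unions of toroidal strata, and
from \cite{W0} the idea that Hodge theory should be needed in degree zero only.

Here is the plan of the article. Near the boundary, a toroidal compactification looks
like a torus embedding, but only analytically, and the analytic chart does not respect
weight filtrations. Section~\ref{S1} shows that such a chart nevertheless induces an
isomorphism of degenerations in the derived category (Proposition~\ref{Pchart}). The
isomorphism is the cup product with a class of degree zero on a logarithmic product.

Section~\ref{S2} translates the operations on $M^*$ into operations on a finite ordered
set. It also extracts free resolutions of the modules $\BZ[\cF_I]$ from a barycentric cone
decomposition (Proposition~\ref{Pcontr}).

Section~\ref{S3} identifies the multiple degenerations with restrictions to closed
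sub-varieties of the toroidal compactification (Proposition~\ref{PXi}).
Section~\ref{S4} contains the computation on the torus embedding.

Section~\ref{S5} proves Main Theorem~\ref{MT1}. There we also check that, on
cohomology sheaves, our isomorphisms lift those of \cite[Thm.~7.28]{W}.
Section~\ref{S6} proves Main Theorem~\ref{MT2} and the variant for finite
coefficients.

\medskip
\noindent\textbf{Conventions}: Shimura data and their compactifications are understood as in
\cite{P1}. Derived categories are regarded as stable $\infty$-categories, and we omit
the letter $R$ in front of operations on sheaves. We write $\Rep_FH$ for the finite
dimensional algebraic representations of $H$ over $F$, and $\App(\cF,A)$ for the module
of all maps from a set $\cF$ to $A$. An ordered set $\cT$ is given the homotopy type of
its order complex, whose simplicial chain complex is denoted by $C_\bullet(\cT)$.

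\section{Degeneration and analytic charts}\label{S1}

We treat two sheaf theories simultaneously. Let $X$ be a separated scheme of finite
type over $k$.
\begin{enumerate}
\item[(H)] $k=\BC$, $F=\BQ$, and $\cD(X)$ is the bounded derived category of
algebraic mixed Hodge modules.
\item[($\ell$)] $k\subset\BC$ is a number field, $F$ is a finite extension of
$\BQ_\ell$, and $\cD(X)=D^b_c(X,F)$.
\end{enumerate}
In both cases, the $\cD(X)$ are stable symmetric monoidal $\infty$-categories, they
carry the six operations, and they satisfy \'etale descent. See \cite{Sa,T1,T2} for (H),
and \cite{BBD,HRS} for ($\ell$). The \emph{realization}
$\cD(X)\to D(X(\BC),F)$ is conservative and commutes with the operations.

We use the ordinary, not the perverse, $t$-structure. The realization and all
functors $f^*$ are $t$-exact. Objects of the heart are called \emph{sheaves}. A
\emph{lisse} sheaf on a smooth scheme is an admissible variation of mixed Hodge
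structure, resp.\ a lisse $\ell$-adic sheaf, placed in degree zero. Mapping spaces
between sheaves are discrete, so an ordinary diagram of sheaves is a diagram in
$\cD(X)$. We also use the following universal property \cite[Sect.~7.4]{BCKW}. For an
Abelian category $\mathsf A$, exact functors from $D^b(\mathsf A)$ to a stable
$\infty$-category are equivalent, by restriction, to additive functors on $\mathsf A$
that transform short exact sequences into fibre sequences.

If $X$ is only locally of finite type, we define $\cD(X)$ as the limit over the
quasi-compact open sub-sets of $X$. If a discrete group $\Delta$ acts on $X$, we let
$\cD_\Delta(X)$ be the category of homotopy fixed points. It contains the equivariant
sheaves in the usual sense. Direct images under equivariant morphisms of finite type
exist, and are computed on underlying objects, because they commute with isomorphisms
and with restriction to open sub-sets. For a $\Delta$-torsor $X'\to X$, descent gives
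$\cD(X)=\cD_\Delta(X')$.

\begin{Lem}\label{Lzero}
Let $X$ be of finite type, and $\cG\in\cD^{\ge0}(X)$. Then $\Map(\one,\cG)$ is
discrete, and injects into $H^0(X(\BC),\cG)$. Let $X^0\subset X$ be open, and assume
that $H^0(X(\BC),\cG)\to H^0(X^0(\BC),\cG)$ is injective. Then a section
$s\in H^0(X(\BC),\cG)$ comes from a morphism $\one\to\cG$ if its restriction to $X^0$
does.
\end{Lem}

\begin{proof}
The direct image of $\cG$ to the point lies in degrees $\ge0$. Hence $\Map(\one,\cG)$
is the set of Hodge classes of type $(0,0)$, resp.\ of Galois invariants, in
$H^0(X(\BC),\cG)$. Both conditions can be tested after an injective morphism of mixed
Hodge structures, resp.\ of Galois modules.
\end{proof}

Let $X_0$ be a smooth divisor in a smooth scheme $X$. Let $h$ be the immersion of
its complement, and $\nu:X_0^\times\to X_0$ its normal bundle minus the zero section.
A lisse sheaf $\cL$ on $X-X_0$ has a \emph{specialization} $\Sp\cL$, which is a lisse
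sheaf on $X_0^\times$ (\cite[\S15]{D}, \cite[2.30]{Sa}). In case (H), we only consider
$\cL$ with unipotent monodromy around $X_0$. The functor $\Sp$ commutes with
$\sHom$, with smooth pull-back and with the realization, and
\begin{equation}\label{Esp}
\cH^0(h_*\cL)|_{X_0}=\cH^0\nu_*\Sp\cL .
\end{equation}
In case (H), the fibre of $\Sp\cL$ at a normal vector is the limit mixed Hodge
structure in that direction. In case ($\ell$), $\Sp$ is induced by a functor on finite
\'etale coverings of $X-X_0$. One normalizes $X$ in the covering, and takes the
punctured normal bundle of the reduced pre-image of $X_0$.

\begin{Def}\label{Dchart}
Let $Y$ and $Y'$ be smooth and separated over $k$, with $Y$ of finite type. Let
$D=D_1\cup\dots\cup D_m\subset Y$ and $D'=D'_1\cup\dots\cup D'_m\subset Y'$ be unions
of smooth divisors with normal crossings. Let a group $\Delta$ act on $Y'$, preserving
each $D'_n$. Let $Z'$ be a $\Delta$-stable union of irreducible components of $D'$,
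and $Z'^0\subset Z'$ the dense open sub-set where $D'$ is smooth. Let $Z\subset Y$ be
reduced and locally closed.

A \emph{chart} is a $\Delta$-invariant, locally biholomorphic map
$\phi:\FU\to Y(\BC)$, defined on a $\Delta$-stable open neighbourhood $\FU$ of
$Z'(\BC)$, such that:
\begin{enumerate}
\item[(i)] $\phi^{-1}(D_n)=D'_n\cap\FU$ for all $n$, and $\phi^{-1}(Z)=Z'$;
\item[(ii)] the restriction $q:Z'(\BC)\to Z(\BC)$ of $\phi$ is a $\Delta$-torsor;
\item[(iii)] over $Z'^0$, the map $d\phi$ between the normal bundles of $D'$ and of $D$ is
algebraic, and defined over $k$.
\end{enumerate}
\end{Def}

Denote by $\bj$ and $j'$ the immersions of $Y-D$ and of $Y'-D'$.

\begin{Prop}\label{Pchart}
Let $\phi$ be a chart.

\noindent(a) The map $q$ is algebraic and defined over $k$. Hence $\cD_\Delta(Z')=\cD(Z)$.

\noindent(b) Let $\cV$ be a lisse sheaf on $Y-D$, and $\cV'$ an equivariant lisse sheaf on
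$Y'-D'$. Let $u:\cV'\to\phi^*\cV$ be an equivariant isomorphism of local systems on
$\FU-D'$. Assume that over $Z'^0$, the induced map
\[
\Sp(u):\Sp\cV'\longrightarrow(d\phi)^*\Sp\cV
\]
is a morphism of lisse sheaves. Then there is an isomorphism
\[
c_u:(j'_*\cV')|_{Z'}\isoto q^*\bigl((\bj_*\cV)|_Z\bigr)
\]
in $\cD_\Delta(Z')$, whose realization is the isomorphism induced by $u$. The $c_u$
form a natural transformation on the category of such triples $(\cV,\cV',u)$.
\end{Prop}

\begin{proof}
We use the \emph{logarithmic product} of $Y'$ and $Y$ (cf.\ \cite[Sect.~4]{KS}). This
is the scheme $N$ over $Y'\times Y$ classifying $m$-tuples of isomorphisms
$\mathcal O(D'_n)\cong\mathcal O(D_n)$ that match the canonical sections. In terms of
local equations $z'_n$ and $z_n$ of the divisors,
\[
N=\{z_n=w_nz'_n,\ n=1,\dots,m\}\subset Y'\times Y\times(\BG_m)^m .
\]
The map $(z_n/w_n)_n:Y\times(\BG_m)^m\to\BA^m$ is smooth, since $D$ has normal
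crossings. Its base change $p':N\to Y'$ is therefore smooth. By symmetry, so is
$p:N\to Y$. The group $\Delta$ acts on $N$. The pre-images of $Y'-D'$ and of $Y-D$
are one and the same open sub-set $h:N^0\hookrightarrow N$.

By (i), $\phi$ defines an equivariant holomorphic section $\hat e:\FU\to N(\BC)$ of
$p'$, with $p\hat e=\phi$. Let $e$ be its restriction to $Z'(\BC)$. Over $Z'^0$, the map
$e$ is given by $d\phi$, hence is algebraic and defined over $k$. The graph of $e$ is
the closure of its graph over $Z'^0$. Thus $e$ is algebraic \cite[Prop.~8]{Se}, and by
density it is defined over $k$. Since $q=pe$, this proves (a).

Consider the lax monoidal, left $t$-exact functor
\[
\Theta:=e^*h_*:\cD_\Delta(N^0)\longrightarrow\cD_\Delta(Z')=\cD(Z).
\]
Smooth base change gives
\[
\Theta(p'^*\cV')=(j'_*\cV')|_{Z'},\qquad\Theta(p^*\cV)=q^*\bigl((\bj_*\cV)|_Z\bigr).
\]
Near a point of $e(Z')$, the pair $(N,N^0)$ is analytically the product of a ball with
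an open piece of $(Y',Y'-D')$, and $\hat e$ is the zero section. Therefore, for lisse
$\cL$, the realization of $\Theta(\cL)$ is $(j'_*\hat e^*\cL)|_{Z'}$, compatibly with
products. Take
\[
\cL:=\sHom(p'^*\cV',p^*\cV).
\]
Then $u$ is an invariant section of $\hat e^*\cL$. It defines a section
$s_u\in H^0(Z(\BC),\Theta\cL)$.

We claim that $s_u$ comes from a morphism $\one\to\Theta\cL$. A germ of
$\cH^0\Theta\cL$ is a flat section of $\hat e^*\cL$ on the complement of $D'$ in a small
ball. That complement is connected, and $Z'^0$ is dense in $Z'$. Hence restriction of
sections to $q(Z'^0)$ is injective. By \eqref{Esp}, we have on $Z'^0$
\[
\cH^0\Theta\cL=\cH^0\nu_*\sHom\bigl(\Sp\cV',(d\phi)^*\Sp\cV\bigr),
\]
and $s_u$ corresponds to $\Sp(u)$. The claim now follows from the hypothesis and
Lemma~\ref{Lzero}.

Define $c_u$ as the composition
\[
\Theta(p'^*\cV')\xrightarrow{s_u\otimes\mathrm{id}}\Theta\cL\otimes\Theta(p'^*\cV')
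\longrightarrow\Theta(\cL\otimes p'^*\cV')\longrightarrow\Theta(p^*\cV).
\]
Its realization is induced by $u$, so it is an isomorphism. The same formula defines a
morphism of functors of two variables
\[
\Map\bigl(\one,\Theta\sHom(\cL_1,\cL_2)\bigr)\longrightarrow\Map(\Theta\cL_1,\Theta\cL_2).
\]
The spaces on the left are discrete. Hence the $s_u$, being compatible with morphisms
of triples, define a point of the end of the left hand side over the category of
triples. Its image in the end of the right hand side is the required natural
transformation.
\end{proof}

\section{The combinatorial set-up}\label{S2}

Fix pure Shimura data $(G,\FX)$. As in \cite{W}, we impose hypothesis $(+)$: the
connected center of $G$ is isogenous to the product of a $\BQ$-split torus and a
$\BQ$-torus with compact group of real points. Fix a neat open compact sub-group
$K\subset G(\BA_f)$, and put $M:=M^K(G,\FX)$. In case ($\ell$), the field $k$ is the
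reflex field, and all varieties are given their canonical models.

For admissible parabolics, write $Q\preceq Q'$ if a boundary component attached to
$Q$ is a boundary component of one attached to $Q'$. An admissible parabolic is given by
a maximal proper parabolic, or the whole group, in each simple factor of
$G^{\mathrm{ad}}$, and $\preceq$ is the product of the orders on the factors
\cite[Ch.~4]{P1}. The intersection of a chain of admissible parabolics is parabolic
\cite[Prop.~2.2]{W}. Let $\cA$ be the finite ordered set of conjugacy classes $[Q]$ of proper
admissible parabolics. The strata of $M^*$ are $M$ and the $M_a$, $a\in\cA$. The closure of
$M_a$ is the union of the $M_b$ with $b\preceq a$.

\begin{Def}
(a) Let $\cP$ be the set of totally ordered sub-sets of $\cA$, including $\emptyset$,
ordered by inclusion. A sub-set of $\cP$ is \emph{open} if together with $J$, it contains
all sub-sets of $J$. For a union $T$ of strata of $M^*$, put
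\[
T^\flat:=\{I\in\cP\mid M_{\min I}\subset T\},\qquad\text{where }M_{\min\emptyset}:=M .
\]

\noindent(b) An \emph{operation} $\Phi$ is a finite composition of endo-functors of
$\cD(M^*)$ occurring in the triangles
\begin{equation}\label{Eloc}
u_!u^*\to\mathrm{id}\to v_*v^*\xrightarrow{[1]}\,,\qquad
v_*v^!\to\mathrm{id}\to u_*u^*\xrightarrow{[1]}\,.
\end{equation}
Here $u$ runs through the immersions of open unions $U$ of strata, and $v$ is the
complementary immersion. The \emph{localization triangles} are the triangles
\eqref{Eloc}, composed on both sides with operations.

\noindent(c) Let $D^b(\cP)$ be the bounded derived category of sheaves of finitely generated
Abelian groups on $\cP$. Replacing each $U$ by the open sub-set $U^\flat$ turns $\Phi$
into an endo-functor $\Phi^\flat$ of $D^b(\cP)$.
\end{Def}

A locally closed union $T$ of strata is the intersection of an open and a closed one. So
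$i_{T*}i_T^*$, $i_{T!}i_T^*$, $i_{T*}i_T^!$ and $i_{T!}i_T^!$ are operations, and
so are the $L_I$. Composing the arrows $\mathrm{id}\to i_{a*}i_a^*$ along a total order
refining $\preceq$ makes $I\mapsto L_I$ a functor on $\cP$.

Let $\BZ_I$ be the constant sheaf on the closed sub-set $\{J\supset I\}$ of $\cP$; thus
$\BZ_\emptyset=\BZ$. It is the derived direct image of $\BZ$ from the point $I$. Hence
$\RHom(\BZ_I,\BZ_J)$ is $\BZ$ if $I\subset J$, and zero otherwise. By induction on
supports, the $\BZ_I$ generate $D^b(\cP)$. Thus $D^b(\cP)$ is the category of bounded
complexes of finite sums of the $\BZ_I$, with homotopy equivalences inverted. Consequently,
any functor from $\cP$ to bounded complexes in an additive category extends to
$D^b(\cP)$, by taking total complexes. We call this its \emph{linear extension}.

\begin{Lem}\label{Lflat}
(a) The diagram $I\mapsto L_I^\flat\BZ$ is the diagram of the quotients $\BZ_I$ of $\BZ$.

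\noindent(b) Let $T\subset\partial M^*$ be a locally closed union of strata, viewed as a
sub-set of $\cA$. Then $(i_{T*}i_T^*)^\flat\BZ$ is represented by the \v Cech complex
whose term of degree $n$ is the sum of the $\BZ_I$ with $I\subset T$ and $|I|=n+1$. The
adjunction from $\BZ$ is the augmentation.
\end{Lem}

\begin{proof}
The stalk of $(i_{T*}i_T^*)^\flat\cE$ at $J$ is the cohomology of $\cE$ on the set
$\{J'\subset J\mid\min J'\in T\}$. This set is empty if $J\cap T=\emptyset$. Otherwise, it
has a greatest element $\{b\in J\mid b\succeq\min(J\cap T)\}$, and the cohomology is the
stalk of $\cE$ at that element. Part~(a) follows by induction on $|I|$. We also see that
$(i_{T*}i_T^*)^\flat\BZ$ is the constant sheaf on the union of the closed sub-sets
$\{J\ni a\}$, $a\in T$. This gives (b).
\end{proof}

\begin{Cons}\label{Cbary}
To an admissible parabolic $Q$ and a connected component of $\FX$ is attached an open
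convex cone $C(Q)$. Its rational closure is the convex cone
$C^*(Q)=\coprod_{Q\preceq Q'}C(Q')$ \cite[4.15, 4.22]{P1}. For a cone $\sigma$ of an
admissible cone decomposition, let $Q(\sigma)$ be the admissible parabolic such that the
relative interior of $\sigma$ lies in $C(Q(\sigma))$. If $\tau$ is a face of $\sigma$,
then $Q(\sigma)\preceq Q(\tau)$.

Choose a complete, smooth and projective $K$-admissible cone decomposition whose
boundary divisor has simple normal crossings \cite[9.20, 9.21]{P1}. Let $\FS$ be its
barycentric subdivision, which has the same properties. It defines a smooth projective
toroidal compactification $\bj:M\hookrightarrow Y$ over $k$, and a morphism
$\pi:Y\to M^*$ \cite[12.4]{P1}. The stratum of $Y$ indexed by $\sigma$ is mapped to
$M_{[Q(\sigma)]}$.

The rays of a cone of $\FS$ pass through the barycenters of a flag of cones of the initial
decomposition. They are thus pairwise inequivalent, and:
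\begin{enumerate}
\item[$(*)$] for a non-zero cone $\sigma$ of $\FS$, the parabolics $Q(\rho)$ attached to the
rays $\rho$ of $\sigma$ form a chain $\uQ(\sigma)$, whose smallest element is $Q(\sigma)$.
\end{enumerate}
\end{Cons}

Now fix a proper admissible parabolic $Q_1$, and a boundary component $(P_1,\FX_1)$
attached to it. Let $W_1$ be the common unipotent radical of $P_1$ and $Q_1$, and
$(G_1,\FH_1):=(P_1,\FX_1)/W_1$. Put
\begin{gather*}
H_Q:=\Stab_{Q_1(\BQ)}(\FH_1)\cap P_1(\BA_f)K,\qquad
H_C:=\Cent_{Q_1(\BQ)}(\FH_1)\cap W_1(\BA_f)K,\\
K_1:=P_1(\BA_f)\cap K,\qquad\Delta_1:=H_Q/P_1(\BQ),\qquad\Gamma:=H_C/W_1(\BQ).
\end{gather*}
Let $S_1$ be the Shimura variety for $(G_1,\FH_1)$ whose level is the image of $K_1$.
By \cite[Prop.~1.1, Cor.~1.5]{BW}, the group $\Gamma$ centralizes $G_1$, and it is a
normal sub-group of finite index of the arithmetic group $\Delta_1\subset(Q_1/P_1)(\BQ)$.
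The quotient $\Delta_1/\Gamma$ acts freely on $S_1$, and
$S:=(\Delta_1/\Gamma)\backslash S_1$ is open and closed in $M_{[Q_1]}$. Denote by $i_S$
its immersion into $M^*$.

Replacing $K$ by its conjugates, we obtain a covering of $\partial M^*$ by such pieces
$S$. So there is no loss in omitting the element $g\in G(\BA_f)$ that appears in
\cite{BW,W}. Our $\Gamma$ is the group denoted by $H_C/H_W$ in \cite{W}; see
\cite[Prop.~7.24]{W}.

\begin{Def}
For $I\in\cP$, let $\cF_I$ be the set of chains $(Q_b)_{b\in I}$ of admissible parabolics
with $[Q_b]=b$ and $Q_1\preceq Q_b$ for all $b$. It is a $\Delta_1$-set, and $\cF_\emptyset$
is a point. For $I\subset J$, there is a forgetful map $\cF_J\to\cF_I$. Let $\Ch$ be the
linear extension of $I\mapsto\BZ[\cF_I]$. It is a contravariant functor from $D^b(\cP)$ to
the derived category of $\Delta_1$-modules.
\end{Def}

If $\min I=[Q_1]$ and $\uQ\in\cF_I$, then
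\begin{equation}\label{Eflags}
\cF_I=Q_1(\BQ)\big/\bigl(\textstyle\bigcap\uQ\bigr)(\BQ).
\end{equation}
Indeed, $\bigcap\uQ$ contains a minimal parabolic. All minimal parabolics contained in
$Q_1$ are conjugate under $Q_1(\BQ)$, and each lies in exactly one member of a given class.
Thus $\App(\cF_I,\bullet)$ is the functor ${}_{\bigcap\uQ}\bullet$ of \cite[Def.~7.2]{W}.

Fix a connected component of $\FX$ belonging to $\FX_1$, and let $\Sigma$ be the fan with
support $C^*(Q_1)$ given by $\FS$. Put
\[
\Sigma^+:=\{\sigma\in\Sigma\mid Q(\sigma)=Q_1\}.
\]
The group $\Delta_1$ acts on $\Sigma$, compatibly with $\sigma\mapsto\uQ(\sigma)$. Its
action on $\Sigma^+$ has finitely many orbits \cite[6.4, 6.18]{P1}, and is free
\cite[Lemma~1.7]{W0}. By reduction theory, any rational polyhedral cone in $C^*(Q_1)$
is covered by finitely many cones of $\Sigma$ \cite[6.19]{P1}.

Let $\Sigma_I$ be the set of $\sigma\in\Sigma^+$ such that $\uQ(\sigma)$ has a member in
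each class $b\in I$. It is ordered by the face relation. Selecting these members defines
an equivariant map $\Sigma_I\to\cF_I$, which takes the same value on comparable cones.

\begin{Prop}\label{Pcontr}
The fibres of $\Sigma_I\to\cF_I$ are contractible. Hence $C_\bullet(\Sigma_I)$ is a bounded
resolution of $\BZ[\cF_I]$ by free $\BZ[\Delta_1]$-modules of finite rank, functorial in $I$.
\end{Prop}

\begin{proof}
For a chain $\uQ$ of proper admissible parabolics $\succeq Q_1$, with smallest element $Q$, put
\[
\Sigma(\uQ):=\{\sigma\in\Sigma\mid Q(\sigma)=Q,\ \uQ\subset\uQ(\sigma)\}.
\]
Put $\Sigma(\emptyset):=\{0\}$. The fibre over $\uQ\in\cF_I$ is $\Sigma(\uQ\cup\{Q_1\})$. We
show by induction on the length of $\uQ$ that every $\Sigma(\uQ)$ is contractible.

Let $\uQ':=\uQ-\{Q\}$. Send $\sigma\in\Sigma(\uQ)$ to the face spanned by its rays $\rho$
with $Q(\rho)\succeq\min\uQ'$, or to $0$ if $\uQ'$ is empty. By $(*)$, this is an order
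preserving map $\Sigma(\uQ)\to\Sigma(\uQ')$. For $\tau\in\Sigma(\uQ')$, the pre-image of
$\{\tau'\supset\tau\}$ is
\[
\Sigma_\tau:=\{\sigma\in\Sigma\mid Q(\sigma)=Q,\ \sigma\supset\tau\}.
\]
By Quillen's Theorem~A \cite{Q}, it suffices to show that each $\Sigma_\tau$ is contractible.

Let $O\subset C(Q)$ be the union of the relative interiors of the cones in $\Sigma_\tau$.
The cones of $\Sigma$ contained in $C^*(Q)$ form a simplicial fan, which is locally finite
on $C(Q)$. Within this fan, $\Sigma_\tau$ is closed under passage to larger cones. So
$O/\BR_{>0}$ retracts by deformation onto the order complex of $\Sigma_\tau$. Choose $x$ in
the relative interior of $\tau$. Then $O+\lambda x\subset O$ for all $\lambda\ge0$.

Let $B\subset C(Q)$ be compact and convex. We claim that $B+\lambda x\subset O$ for large
$\lambda$. Indeed, $B$ and $\tau$ lie in a rational polyhedral cone contained in $C^*(Q)$.
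This cone is covered by a finite sub-fan of $\Sigma$. The cones of the sub-fan that do not
contain $x$ miss a neighbourhood of $x$. Hence for large $\lambda$ and all $y\in B$, the
smallest cone containing $x+y/\lambda$ contains $x$, and therefore $\tau$. Since
$x+y/\lambda\in C(Q)$, the claim follows.

In particular, $O$ is not empty. Given a compact sub-set of $O$, apply the claim to its
convex hull. Translation in the direction of $x$ moves the sub-set, inside $O$, into a
convex sub-set of $O$. So all homotopy groups of $O$ vanish.
\end{proof}

\section{Multiple degeneration in the toroidal compactification}\label{S3}

For $a\in\cA$, let $D_a\subset Y$ be the union of the boundary divisors whose rays $\rho$
satisfy $[Q(\rho)]=a$. By $(*)$,
\[
t:Y\longrightarrow\cP,\qquad y\longmapsto\{a\mid y\in D_a\}
\]
is a well defined continuous map, and $\pi^{-1}(T)=t^{-1}(T^\flat)$ for every union $T$ of
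strata. Put $D_I:=\bigcap_{a\in I}D_a$, with $D_\emptyset:=Y$. Let $k_I$ be the immersion into $Y$ of the
open sub-set $Y_I:=t^{-1}(I)$ of $D_I$.

Let $t^*:D^b(\cP)\to\cD(Y)$ be the linear extension of $I\mapsto\one_{D_I}$. Its realization
is the usual inverse image, tensored with $F$. For $\BV\in D^b(\Rep_FG)$ and
$\cE\in D^b(\cP)$, define
\[
\cK(\BV):=\bj_*\mu(\BV),\qquad\Xi(\BV,\cE):=\pi_*\bigl(\cK(\BV)\otimes t^*\cE\bigr).
\]
Thus $\Xi(\BV,\BZ)=j_*\mu(\BV)$. The next lemma adapts the argument of
\cite[Main Theorem~4.7]{W} to a real blow-up.

\begin{Lem}\label{Lblow}
The adjunction $\cK(\BV)\otimes\one_{D_I}\to k_{I*}k_I^*\cK(\BV)$ is an isomorphism.
\end{Lem}

\begin{proof}
We may pass to realizations, and assume that $\BV$ is a single representation. Let
$\epsilon:Y^{\log}\to Y(\BC)$ be the real oriented blow-up of the boundary divisors. The
map $\epsilon$ is proper, and $Y^{\log}$ is a manifold with corners with interior $M(\BC)$.
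So $\mu(\BV)$ extends to a local system $\cV^{\log}$, and $\cK(\BV)=\epsilon_*\cV^{\log}$. By
proper base change, it suffices to show that every point of $\epsilon^{-1}(D_I)$ has a basis of
neighbourhoods meeting $\epsilon^{-1}(Y_I)$ in contractible sets.

Such a point has a basis of neighbourhoods of the form
$\BR^n\times\prod_a[0,\infty)^{n_a}$, where $n_a$ is the number of branches of $D_a$ through its
image. We have $n_a\ge1$ for $a\in I$. The intersection with $\epsilon^{-1}(Y_I)$ is obtained by
replacing the $a$-th factor by its boundary if $a\in I$, and by its interior if
$a\notin I$. All these factors are contractible.
\end{proof}

\begin{Prop}\label{PXi}
For each operation $\Phi$, there is a canonical isomorphism
\[
\Phi\,\Xi(\BV,\cE)\cong\Xi(\BV,\Phi^\flat\cE),
\]
natural in $\BV$ and $\cE$, and compatible with the localization triangles. In particular,
the diagram $I\mapsto L_Ij_*\mu(\BV)$ is isomorphic to the diagram
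$I\mapsto\pi_*(\cK(\BV)|_{D_I})$, whose arrows are the restrictions.
\end{Prop}

\begin{proof}
Let $U$ be an open union of strata. Consider three full sub-categories of $\cD(M^*)$: the
objects vanishing outside $U$, the objects vanishing on $U$, and the direct images from $U$.
Consider also their analogues in $D^b(\cP)$, for $U^\flat$.

The functor $\Xi(\BV,\bullet)$ respects the first two, by proper base change. In $D^b(\cP)$, the
third is generated by the $\BZ_I$ with $I\in U^\flat$. For such $I$, Lemma~\ref{Lblow}
shows that $\Xi(\BV,\BZ_I)$ is a direct image under $\pi k_I$, and $\pi k_I$ factors through $U$. So
$\Xi(\BV,\bullet)$ respects the third sub-category as well.

Each triangle \eqref{Eloc} is determined, up to contractible choice, by its middle term and
the sub-categories containing its outer terms. Hence $\Xi(\BV,\bullet)$ carries the
triangles for $U^\flat$ to those for $U$, naturally in all variables. Composing these
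isomorphisms proves the first claim. Composing the isomorphisms of arrows obtained for
$\mathrm{id}\to i_{a*}i_a^*$, $a\in\cA$, gives an isomorphism of diagrams
$L_I\Xi(\BV,\BZ)\cong\Xi(\BV,L_I^\flat\BZ)$. Now apply Lemma~\ref{Lflat}~(a).
\end{proof}

\section{The local model}\label{S4}

Let $M':=M^{K_1}(P_1,\FX_1)$, a mixed Shimura variety. The morphism $M'\to S_1$ factors
through a torus torsor $M'\to B$. On complex points, $M'\to S_1$ is a fibre bundle. Each of its
fibres is the quotient of a contractible space by the free action of an arithmetic sub-group of
$W_1(\BQ)$ \cite[Ch.~3]{P1}.

Let $j':M'\hookrightarrow Y'$ be the torus embedding over $B$ defined by $\Sigma$, and
$\pi':Y'\to S_1$ the projection. The scheme $Y'$ is smooth, separated and locally of finite type,
and $\Delta_1$ acts on it. Denote by $Y'_\sigma$ the stratum indexed by $\sigma$, and by
$Z'_\sigma$ its closure. Put
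\[
Z':=\bigcup_{\sigma\in\Sigma^+}Y'_\sigma,\qquad Z:=\pi^{-1}(S),
\]
both with the reduced structure. By $(*)$, $Z'$ is the union of the divisors $Z'_\rho$, for the
rays $\rho\in\Sigma^+$. We use the following known facts.
\begin{enumerate}
\item[(T1)] There is a $\Delta_1$-invariant, locally biholomorphic map $\phi:\FU\to Y(\BC)$ on a
$\Delta_1$-stable neighbourhood of $Z'(\BC)$. It sends the stratum of each cone to the stratum
of the same cone, and identifies $\Delta_1\backslash Z'(\BC)$ with $Z(\BC)$, over $S$. On
$\FU\cap M'(\BC)$, it is induced by $P_1(\BA_f)\subset G(\BA_f)$ and by the open embedding into
$\FX_1$ of a union of components of $\FX$
(\cite[6.10--6.22]{P1}, \cite[(3.10)]{P2}, \cite[Thm.~1.11]{W0}).
\item[(T2)] For $\sigma\in\Sigma^+$, the map $\phi$ induces an isomorphism of the formal
completions of $Y'$ and $Y$ along the strata of $\sigma$, which is algebraic and defined over the
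reflex field. The same holds at any level $L\subset K$, for the same cone decomposition
(\cite[12.4]{P1}, \cite[Thm.~1.13]{W0}).
\item[(T3)] Let $\BV$ be a representation of $G$. A point of $\FX$ and its image in $\FX_1$
define the same Hodge filtration on $\BV$ \cite[Prop.~4.12]{P1}. Let $\rho\in\Sigma^+$ be a ray,
and $N_\rho$ the logarithm of the monodromy around $Y'_\rho$. Then the weight filtration on
$\BV$ defined by $(P_1,\FX_1)$ is the monodromy filtration of $N_\rho$, relative to the weight
filtration defined by $(G,\FX)$ \cite[Prop.~1.3]{W0}.
\end{enumerate}

We recall the canonical constructions, following \cite[Sect.~2]{BW} and \cite{P2}. Let $\cR$ be the
category of finite dimensional $F$-vector spaces with an algebraic action of $P_1$ and an action
of $H_Q$, the two agreeing on $P_1(\BQ)$. Representations of $Q_1$ define objects of $\cR$.
Each $A\in\cR$ gives a $\Delta_1$-equivariant lisse sheaf $\mu'(A)$ on $M'$. Its realization is
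\[
P_1(\BQ)\backslash\bigl(A\times\FX_1\times P_1(\BA_f)K/K\bigr),
\]
with the diagonal action of $H_Q$. In case (H), admissibility is \cite[Part~II, Thm.~2.2]{W1}.
In case ($\ell$), put
\[
K_Q:=K\cap P_1(\BA_f)H_Q ,
\]
an extension of $\Delta_1$ by $K_1$. An element $ph\in K_Q$ acts on the tower of Shimura varieties
above $M'$ by $[(x,p')]\mapsto[(h^{-1}x,h^{-1}p'ph)]$, and this action is defined over $k$. It
acts on $A$ by $p_\ell h$. The sheaf $\mu'(A)$ is the one associated with these two actions.

If $W_1$ acts trivially on $A$, then $\mu'(A)$ is the inverse image of an equivariant lisse sheaf
$\mu_1(A)$ on $S_1$. The group $\Gamma$ acts on $\mu_1(A)$ through its action on $A$. Let
$\cR_S\subset\cR$ be the full sub-category on which $H_C$ acts trivially. For $A\in\cR_S$, the sheaf
$\mu_1(A)$ descends to a lisse sheaf $\mu_S(A)$ on $S$. All these functors are exact, and extend to
bounded derived categories.

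\begin{Prop}\label{Pcomp}
The map $q:=\phi|_{Z'}$ is a $\Delta_1$-torsor of $k$-schemes. There is an isomorphism
\[
c:\bigl(j'_*\mu'(\BV)\bigr)|_{Z'}\isoto q^*\bigl(\cK(\BV)|_Z\bigr)
\]
in $\cD_{\Delta_1}(Z')=\cD(Z)$, natural in $\BV\in D^b(\Rep_FG)$.
\end{Prop}

\begin{proof}
Let $D_1,\dots,D_m$ be the closures of the strata of codimension one of $Y$. Let $D'_n$ be the
union of the $Z'_\rho$, for the rays $\rho\in\Sigma$ indexing $D_n$. These divisors are smooth,
since the rays of a cone are pairwise inequivalent. By (T1) and (T2), $\phi$ is a chart in the sense of
Definition~\ref{Dchart}.

For $\BV\in\Rep_FG$, the identity of $\BV$ defines an equivariant isomorphism of local systems
$u:\mu'(\BV)\to\phi^*\mu(\BV)$. We check the hypothesis of Proposition~\ref{Pchart}~(b) along
$Y'_\rho$, for a ray $\rho\in\Sigma^+$.

In case (H), $u$ respects the Hodge filtrations by (T3), hence also their limits. The
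operator $N_\rho$ lowers the weights of $\mu'(\BV)$ by two. So the relative monodromy filtration of
$\mu'(\BV)$ is its own weight filtration. By (T3), this is also the relative monodromy filtration
of $\mu(\BV)$. Thus $\Sp(u)$ is an isomorphism of mixed Hodge structures at every point.

In case ($\ell$), let $L\subset K$ be open and normal. The toroidal embeddings of level $L$ are
the normalizations of $Y$ and $Y'$ in the coverings $M_L\to M$ and $M'_L\to M'$ of level $L$.
Therefore $\Sp(u)$ is induced by the maps $d\phi_L$ between the punctured normal bundles of
their divisors, where $\phi_L$ is the map (T1) of level $L$. These maps are defined over $k$, by (T2).

Proposition~\ref{Pchart} now gives $c$ on $\Rep_FG$, and hence on $D^b(\Rep_FG)$.
\end{proof}

\begin{Cons}\label{Ctheta}
For $A\in D^b(\Rep_F(Q_1/W_1))$, let $\mu_Z(A)\in\cD(Z)$ correspond to the equivariant object
$(\pi'^*\mu_1(A))|_{Z'}$. For $\BV\in D^b(\Rep_FG)$, put
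\[
\BX:=R\Gamma\bigl(W_1,\Res^G_{Q_1}\BV\bigr)\in D^b\bigl(\Rep_F(Q_1/W_1)\bigr).
\]
The functor $R\Gamma(W_1,\bullet)$ is right adjoint to inflation, whence a morphism $\BX\to\BV$ in
$D^b(\Rep_FQ_1)$. We obtain
\[
\theta':\pi'^*\mu_1(\BX)\longrightarrow j'_*\mu'(\BX)\longrightarrow j'_*\mu'(\BV)
\]
in $\cD_{\Delta_1}(Y')$. Restrict $\theta'$ to $Z'$ and compose with $c$. The result is a morphism
\[
\theta:\mu_Z(\BX)\longrightarrow\cK(\BV)|_Z
\]
in $\cD(Z)$, natural in $\BV$.
\end{Cons}

\begin{Lem}\label{Lterm}
For every $\sigma\in\Sigma^+$, the morphism
\[
\mu_1(\BX)\longrightarrow(\pi'|_{Z'_\sigma})_*\bigl((j'_*\mu'(\BV))|_{Z'_\sigma}\bigr)
\]
induced by $\theta'$ is an isomorphism.
\end{Lem}

\begin{proof}
Only finitely many cones contain $\sigma$, so $Z'_\sigma$ is of finite type. We may pass to
realizations, and assume that $\BV$ is a single representation. The morphism then factors through
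$\pi'_*j'_*\mu'(\BV)$.

On stalks, the first factor is the restriction $R\Gamma(W_1,\BV)\to R\Gamma(\Gamma_W,\BV)$ to an
arithmetic sub-group $\Gamma_W$ of the unipotent group $W_1$. It is an isomorphism by van Est's
theorem.

For the second factor, consider the real oriented blow-up $Y'^{\log}$, to which $\mu'(\BV)$ extends
as a local system. It is a fibre bundle over $B(\BC)$. Its fibre is the product of a compact torus
and the non-negative part of the toric variety of $\Sigma$. This non-negative part is a manifold with
corners, all of whose open faces are real vector spaces. So it is contractible, and so are its
closed faces. The pre-image of $Z'_\sigma$ is the sub-bundle given by the closed face of $\sigma$.
Over any open sub-set of $B(\BC)$ trivializing the torus torsor, the inclusion of this pre-image into
$Y'^{\log}$ is therefore a homotopy equivalence. Hence the second factor is already an isomorphism after
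direct image to $B$.
\end{proof}

\section{First Main Theorem: the gluing data}\label{S5}

Let $C$ be a complex of $\Delta_1$-modules admitting a bounded resolution $P$ by free
$\BZ[\Delta_1]$-modules of finite rank. By Proposition~\ref{Pcontr}, this applies to every
$\Ch(\cE)$. For $A\in D^b(\Rep_F(Q_1/W_1))$, put
\[
\RHom_\Gamma(C,A):=\Hom_\Gamma(P,A)\in D^b(\cR_S).
\]
Here $P_1$ acts through $A$, and $H_Q$ acts on both arguments. For $C=\BZ[\cF_I]$, this object is
$R\Gamma(\Gamma,\App(\cF_I,A))$. By Shapiro's Lemma, its cohomology is the direct sum, over
$\Gamma\backslash\cF_I$, of the cohomology of the stabilizers. In these terms, the maps
$\cF_J\to\cF_I$ induce the restrictions in group cohomology.

\begin{MThm}\label{MT1}
Consider either of the theories (H) and ($\ell$). Let $\BV\in D^b(\Rep_FG)$, and
$\BX=R\Gamma(W_1,\Res^G_{Q_1}\BV)$.

\noindent(a) There is an isomorphism of functors from $\cP$ to $\cD(S)$, natural in $\BV$,
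\[
\bigl(I\mapsto i_S^*L_Ij_*\mu(\BV)\bigr)\;\cong\;
\bigl(I\mapsto\mu_SR\Gamma(\Gamma,\App(\cF_I,\BX))\bigr).
\]
The transition morphisms are the adjunctions on the left, and are induced by the maps
$\cF_J\to\cF_I$ on the right.

\noindent(b) More generally, for every operation $\Phi$, there is an isomorphism
\[
i_S^*\Phi j_*\mu(\BV)\;\cong\;\mu_S\RHom_\Gamma\bigl(\Ch(\Phi^\flat\BZ),\BX\bigr)
\]
in $\cD(S)$. These isomorphisms are natural in $\BV$, and compatible with all localization
triangles.

\noindent(c) The isomorphisms do not depend on the cone decomposition. For an open sub-group
$L\subset K$, they identify pull-back from level $K$ to level $L$ with restriction from $\Gamma$ to
the corresponding group of level $L$.
\end{MThm}

\begin{proof}
We construct an isomorphism
\begin{equation}\label{Emain}
\mu_S\RHom_\Gamma\bigl(\Ch(\cE),\BX\bigr)\isoto i_S^*\Xi(\BV,\cE)
\end{equation}
of functors on $D^b(\Rep_FG)\times D^b(\cP)$. Parts (a) and (b) then follow from
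Proposition~\ref{PXi}.

For $I\in\cP$ and $n\ge0$, let $\cC^n(I)$ be the sheaf on $Z$ corresponding to the equivariant sheaf
\[
\bigoplus_{\sigma_0<\dots<\sigma_n\text{ in }\Sigma_I}\one_{Z'_{\sigma_n}}
\]
on $Z'$. The sum is locally finite. Alternating sums of restrictions make $\cC^\bullet(I)$ a bounded
complex, functorial in $I$. At a point of $Y'_\sigma$, its stalk is the cochain complex of the ordered
set of faces of $\sigma$ lying in $\Sigma_I$. This set is empty if $\sigma\notin\Sigma_I$, and has
a greatest element otherwise. Moreover, $q^{-1}(D_I)$ is the union of the $Y'_\sigma$ with
$\sigma\in\Sigma_I$. So $\cC^\bullet(I)$ is a resolution of $\one_{Z\cap D_I}$.

Denote by $\cC(\cE)$ and $P(\cE)$ the linear extensions of $I\mapsto\cC^\bullet(I)$ and of
$I\mapsto C_\bullet(\Sigma_I)$. They are functorial resolutions of $(t^*\cE)|_Z$ and of $\Ch(\cE)$,
respectively. Writing $\pi$ also for the proper morphism $Z\to S$, we have
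\[
i_S^*\Xi(\BV,\cE)=\pi_*\bigl(\cK(\BV)|_Z\otimes\cC(\cE)\bigr).
\]

Let $A\in\Rep_F(Q_1/W_1)$. Evaluation at a chain $\sigma_0<\dots<\sigma_n$ is a $G_1$-equivariant
map $\Hom_\Gamma(C_n(\Sigma_I),A)\to A$. Apply $\pi'^*\mu_1$ to it, and restrict the target to
$Z'_{\sigma_n}$. Taken together, these maps are $\Delta_1$-equivariant. They define a morphism
\[
\pi^*\mu_S\Hom_\Gamma\bigl(C_\bullet(\Sigma_I),A\bigr)\longrightarrow\mu_Z(A)\otimes\cC^\bullet(I)
\]
of complexes of sheaves on $Z$, which is strictly functorial in $A$ and $I$. Passing to total
complexes and to adjoints, we get a natural transformation
\[
\kappa:\mu_S\Hom_\Gamma\bigl(P(\cE),A\bigr)\longrightarrow\pi_*\bigl(\mu_Z(A)\otimes\cC(\cE)\bigr),
\]
for bounded complexes $A$ and $\cE$. Define \eqref{Emain} as $\kappa$, for $A=\BX$, followed by
$\pi_*(\theta\otimes\mathrm{id})$.

To prove that \eqref{Emain} is an isomorphism, we may assume that $\cE=\BZ_I$. Filtering both
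sides by the length $n$ of the chains, we are reduced to the morphisms
\[
\mu_S\Hom_\Gamma\bigl(C_n(\Sigma_I),\BX\bigr)\longrightarrow
\pi_*\bigl(\cK(\BV)|_Z\otimes\cC^n(I)\bigr).
\]
The group $\Delta_1$ acts freely on the chains, with finitely many orbits. So this morphism is a
finite direct sum, indexed by the orbits. By Proposition~\ref{Pcomp}, the summand belonging to
$\sigma_0<\dots<\sigma_n$ is the direct image, under $S_1\to S$, of the morphism of
Lemma~\ref{Lterm} for $\sigma=\sigma_n$. It is therefore an isomorphism.

It remains to prove (c). Let $\FS_L$ be a decomposition of level $L$ as in
Construction~\ref{Cbary}, which refines $\FS$. Send each cone $\sigma_L$ of $\FS_L$ to the smallest
cone $\sigma$ of $\FS$ containing it. Each ray of $\sigma_L$ meets the relative interior of a face of
$\sigma$, so $(*)$ gives $\uQ(\sigma_L)\subset\uQ(\sigma)$. Hence $Y_L\to Y$ maps $D_{L,I}$ into
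$D_I$, and we get order preserving maps $\Sigma_{L,I}\to\Sigma_I$ over $\cF_I$.

These maps define pull-back morphisms on $\Xi$, on $\cC$ and on $\Hom_\Gamma(P,\bullet)$; as usual,
chains with degenerate image contribute zero. The last of the three represents restriction in group
cohomology. The pull-back morphisms commute with the isomorphisms of Proposition~\ref{PXi}, by the
uniqueness used in its proof. They commute with $\kappa$ and $\theta'$ by definition.

Finally, consider $c$. The inverse images of $D_n$ and of $D'_n$ are combinations of the divisors of
level $L$, with the same multiplicities. So there is a morphism $N_L\to N$ of logarithmic products,
compatible with $p$, $p'$ and $e$. The section $s_u$ pulls back to its analogue of level $L$, as can be
checked on realizations by Lemma~\ref{Lzero}. Thus pull-back commutes with $c$, and hence with
\eqref{Emain}. Taking $L=K$ and a common refinement of two decompositions \cite[9.20]{P1}, we obtain
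independence of $\FS$.
\end{proof}

\begin{Cor}\label{Ccoh}
For every operation $\Phi$ and every $n$, there is a canonical isomorphism of lisse sheaves
\[
\cH^n\bigl(i_S^*\Phi j_*\mu(\BV)\bigr)\cong\bigoplus_{p+s=n}
\mu_S\Ext^p_\Gamma\bigl(\Ch(\Phi^\flat\BZ),H^s(W_1,\BV)\bigr).
\]
The long exact sequences of the localization triangles respect the grading by $s$. The object
$i_S^*\Phi j_*\mu(\BV)$ is the direct sum of its shifted cohomology sheaves. In case (H), these are
direct sums of pure variations.
\end{Cor}

\begin{proof}
The group $Q_1/W_1$ is reductive, so $\BX=\bigoplus_sH^s(W_1,\BV)[-s]$ canonically. The category
$\cR_S$ is semi-simple, since $G_1$ is reductive and $\Delta_1/\Gamma$ is finite. The weight
cocharacter of $G_1$ is central in $Q_1/W_1$, so the objects of $\cR_S$ are graded by weight.
\end{proof}

By \eqref{Eflags}, the case $\Phi=L_I$ of Corollary~\ref{Ccoh} is the variant of
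\cite[Thm.~7.28]{W} expected in \cite[Rem.~7.30]{W}. In fact, the isomorphisms constructed in
\cite{W} themselves respect the Hodge structures and the Galois actions.

\begin{Prop}\label{Psame}
Let $\min I=[Q_1]$. For $\Phi=L_I$, the realization of the isomorphism of Corollary~\ref{Ccoh} is the
restriction to $S$ of the isomorphism of \cite[Thm.~7.28]{W}.
\end{Prop}

\begin{proof}
We compare stalks at $x\in S(\BC)$. Near $x$, the space $M(\BC)$ is the quotient of an open sub-set of
$\FX$ by the inertia group $H$, an extension of $\Gamma$ by an arithmetic sub-group of $W_1(\BQ)$. So a
bounded complex $A$ of $H$-modules defines a complex $\tilde A$ of local systems there. Put
$\Psi_I(A):=(L_Ij_*\tilde A)_x$.

The proof of \cite[Main Theorem~7.12]{W} computes $\Psi_I(A)$ on a sub-space of the Borel--Serre
compactification. This sub-space has an $H$-covering with contractible components, indexed by $\cF_I$.
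The result is an isomorphism of triangulated functors
\[
\beta_I:\RHom_H(\BZ[\cF_I],A)\isoto\Psi_I(A),
\]
compatible with change of $I$. On the other hand, for sheaves in the classical topology near $x$,
Proposition~\ref{PXi} applies to any local system, and the definition of $\kappa$ to any
$\Gamma$-module $A$. Together with the adjunction $\mathrm{id}\to\bj_*\bj^*$, they give
\[
\kappa_I:\RHom_\Gamma(\BZ[\cF_I],A)\longrightarrow\Psi_I(A).
\]
The two isomorphisms to be compared are $\kappa_I$ and $\beta_I\circ(\text{inflation})$, evaluated at
$A=\BX$ and followed by $\Psi_I(\BX\to\BV)$. Since $\BX$ is a sum of shifted modules, it suffices to
show that $\beta_I^{-1}\kappa_I$ is the inflation on the groups $\Ext^p_\Gamma(\BZ[\cF_I],A)$, for
modules $A$. These groups form a universal $\delta$-functor, so we may take $p=0$.

For $p=0$, the map $\beta_I^{-1}\kappa_I$ comes from an endomorphism $f$ of the $\Gamma$-module
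$\BZ[\cF_I]$, by Yoneda's Lemma. If $I=\{[Q_1]\}$, then both $\beta_I$ and $\kappa_I$ send an invariant
vector to the constant section it defines. Hence for general $I$, $f$ commutes with the augmentation
$\BZ[\cF_I]\to\BZ$.

By \eqref{Eflags}, $\cF_I$ is a conjugacy class of parabolics of $Q_1/P_1$. Let $R\in\cF_I$, and let
$R_0\subset R$ be a minimal parabolic. Any $R'$ occurring in $f(R)$ is normalized by a sub-group of
finite index of $\Gamma\cap R(\BQ)$. As $\Gamma$ is arithmetic, $R'$ contains the unipotent radical of
$R_0$. Like any parabolic, $R'$ also contains a Levi sub-group of $R_0$. So $R'\supset R_0$, and
therefore $R'=R$. Compatibility with the augmentation now gives $f(R)=R$.
\end{proof}

\section{Second Main Theorem: links and exceptional inverse images}\label{S6}

For a locally closed union $T\subset\partial M^*$ of strata, let $\cT_T$ be the ordered set of
admissible parabolics $Q\succeq Q_1$ with $M_{[Q]}\subset T$. Let $h$ be the immersion into $M^*$ of
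$\partial M^*-\overline{M_{[Q_1]}}$. The ordered set belonging to this union of strata is
\[
\cT:=\{Q\mid Q_1\prec Q\prec G\}.
\]
Let $\cB$ be the Tits building of $Q_1/P_1$ over $\BQ$, and $d$ the semi-simple $\BQ$-rank of this
group. By the Solomon--Tits theorem, the reduced homology of $\cB$ is concentrated in degree $d-1$.
There it is the \emph{Steinberg module} $\St$, a free Abelian group. For $d=0$, we have $\cB=\emptyset$
and $\St=\BZ$. Let $r$ be the number of maximal proper parabolics of $G$ containing $Q_1$.

\begin{MThm}\label{MT2}
Keep the notation of Main Theorem~\ref{MT1}. The following isomorphisms hold in $\cD(S)$, for both
theories (H) and ($\ell$), and are natural in $\BV$.

\noindent(a) For any locally closed union $T\subset\partial M^*$ of strata,
\[
i_S^*i_{T*}i_T^*j_*\mu(\BV)\cong\mu_S\RHom_\Gamma\bigl(C_\bullet(\cT_T),\BX\bigr).
\]
The adjunction from $i_S^*j_*\mu(\BV)$ is induced by the augmentation $C_\bullet(\cT_T)\to\BZ$.

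\noindent(b) The exact triangle
\[
i_S^!i_*i^*j_*\mu(\BV)\longrightarrow i_S^*j_*\mu(\BV)\longrightarrow
i_S^*h_*h^*j_*\mu(\BV)\xrightarrow{[1]}
\]
is isomorphic to the image under $\mu_S$ of the exact triangle
\[
\RHom_\Gamma(\St,\BX)[1-r-d]\longrightarrow R\Gamma(\Gamma,\BX)\longrightarrow
\RHom_\Gamma\bigl(C_\bullet(\cT),\BX\bigr)\xrightarrow{[1]}
\]
defined by the augmentation of $C_\bullet(\cT)$.

\noindent(c) If $r=1$, then the order complex of $\cT$ is $\cB$. If $r\ge2$, then the triangles in (b)
are split: their first arrows are zero.
\end{MThm}

\begin{proof}
(a): The $n$-simplices of $\cT_T$ are the elements of the sets $\cF_I$ with $I\subset T$ and
$|I|=n+1$. Hence $\Ch$ carries the complex of Lemma~\ref{Lflat}~(b) to $C_\bullet(\cT_T)$, compatibly
with augmentations. Apply Main Theorem~\ref{MT1}~(b).

(c): Let $r=1$. According to \cite[Thm.~2.7~(a)]{W}, intersection is an ordered bijection from the
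chains of proper admissible parabolics starting with $Q_1$ to the parabolics $R$ with
$P_1\subset R\subset Q_1$. This identifies the order complex of $\cT$ with $\cB$. If $r\ge2$, then any
maximal proper parabolic containing $Q_1$ is a vertex of $\cT$ fixed by $\Delta_1$. So the
augmentation has an equivariant section, and the splitting follows from (a).

(b): By (a), it only remains to show that the cone of $C_\bullet(\cT)\to\BZ$ is equivariantly
quasi-isomorphic to $\St[d+r-1]$.

For an ordered set $\Omega$ with distinct least and greatest elements, let $\bar C(\Omega)$ be the
quotient of $C_\bullet(\Omega)$ by the chains that miss one of these two elements. Deleting the two elements
identifies $\bar C(\Omega)$ with the augmented chain complex of the remaining ordered set, shifted by
two. A chain in a product $\Omega\times\Omega'$ contains both extreme elements if and only if its two
projections do. So the Eilenberg--Zilber theorem gives a natural quasi-isomorphism
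\[
\bar C(\Omega\times\Omega')\simeq\bar C(\Omega)\otimes\bar C(\Omega').
\]

Number the maximal proper parabolics containing $Q_1$ as $Q^1,\dots,Q^r$. They belong to distinct
simple factors of $G^{\mathrm{ad}}$. Hence the interval $[Q_1,G]$ is the product of the intervals
$[Q^\nu,G]$, and $\cB$ is the join of the buildings attached to the $Q^\nu$. With the evident notation,
$d=\sum d_\nu$ and $\St=\bigotimes\St_\nu$. By the case $r=1$ of (c), we have
$\bar C([Q^\nu,G])\simeq\St_\nu[d_\nu+1]$. Therefore $\bar C([Q_1,G])\simeq\St[d+r]$. The cone in
question is $\bar C([Q_1,G])[-1]$.
\end{proof}

\begin{Rem}
In \cite[Construction~8.7]{W}, the triangle $R\Gamma_c\to R\Gamma\to\partial R\Gamma$ is computed on a
contractible manifold with corners and on its boundary. That boundary is covered by closed faces whose
non-empty intersections are contractible, and the nerve of the covering is $\cB$, equivariantly
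(cf.\ \cite[8.4.1]{BS}). For the group $\Gamma$, the triangle is therefore
\[
\RHom_\Gamma(\St,\bullet)[-d]\longrightarrow R\Gamma(\Gamma,\bullet)\longrightarrow
\RHom_\Gamma\bigl(C_\bullet(\cB),\bullet\bigr)\xrightarrow{[1]}\,.
\]
This description goes back to Borel and Serre, and it is purely algebraic (compare
\cite[Rem.~8.5~(b)]{W}). For $r=1$, Main Theorem~\ref{MT2}~(b) and Corollary~\ref{Ccoh} thus give the
variants of \cite[Thm.~8.13]{W} expected in \cite[Rem.~8.14]{W}. For $r\ge2$, they give the variants of
\cite[Main Theorem~8.6~(b)--(d)]{W}. For these statements, we do not prove an analogue of
Proposition~\ref{Psame}.
\end{Rem}

We turn to finite coefficients. Put $K_W:=K\cap W_1(\BA_f)$. By strong approximation,
$H_C=W_1(\BQ)(H_C\cap K)$. So $\Gamma$ is identified with the image of $H_C\cap K$ in $K_Q/K_W$. This
image is a normal sub-group, which acts trivially on the tower of Shimura varieties above $S_1$. The quotient
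\[
K_S:=(K_Q/K_W)/\Gamma
\]
is an extension of the finite group $\Delta_1/\Gamma$ by $K_1/K_W$. It is the Galois group of this tower
over $S$ (cf.\ \cite[(3.7)]{P2}). For a profinite group $\Pi$, let $\Rep_{\mathrm{fin}}\Pi$ be the
category of finite Abelian groups with a continuous action of $\Pi$. The towers above $M$ and $S$
define functors $\mu$ on $\Rep_{\mathrm{fin}}K$ and $\mu_S$ on $\Rep_{\mathrm{fin}}K_S$, with values in
\'etale sheaves on the canonical models.

\begin{Var}\label{Vtors}
Let $\BV\in D^b(\Rep_{\mathrm{fin}}K)$, and let $\BX:=R\Gamma(K_W,\BV)$ be its continuous cohomology.
Then Main Theorems~\ref{MT1} and \ref{MT2} hold in the derived category of \'etale sheaves of Abelian
groups on $S$, over the reflex field. The complexes $\RHom_\Gamma(C,\BX)$ are now regarded as objects of
$D^b(\Rep_{\mathrm{fin}}K_S)$.
\end{Var}

\begin{proof}
Take for $\cD(X)$ the derived category of \'etale sheaves of Abelian groups. The coefficient complexes
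in our proofs are bounded, constructible and torsion. On such complexes, the realization is conservative
and commutes with the operations. The sheaves $\one_{D_I}$ and $\cC^n(I)$ are flat. In
Proposition~\ref{Pchart}, take for $\cL$ the underived sheaf of homomorphisms. It still has an
evaluation map, and $\Theta\cL$ still lies in degrees $\ge0$, so the proof applies.

In Sections~\ref{S3}--\ref{S5}, replace representations of $G$, of $Q_1$ and of $Q_1/W_1$ by finite
modules under $K$, under $K\cap Q_1(\BA_f)$ and under $(K\cap Q_1(\BA_f))/K_W$. The functors $\mu'$ and
$\mu_1$ are defined by the action of $K_Q$ on the towers. The group $K_Q$ acts on $\Hom_\Gamma(P,A)$
through both arguments, and this action factors through $K_S$. The proof of Proposition~\ref{Pcomp} in
case ($\ell$) was phrased in terms of finite coverings, and needs no change.

It remains to replace van Est's theorem in Lemma~\ref{Lterm}. By strong approximation and the congruence
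sub-group property for unipotent groups, the monodromy $\Gamma_W\to K_W$ identifies $K_W$ with the
profinite completion of $\Gamma_W$. The group $\Gamma_W$ is a successive extension of copies of $\BZ$.
Hence it has the same cohomology with finite coefficients as its completion \cite[I.2.6]{Se2}. So
$R\Gamma(K_W,\BV)\to R\Gamma(\Gamma_W,\BV)$ is an isomorphism. In particular, $\BX$ has finite total
cohomology, and can be represented by a bounded complex of finite modules.
\end{proof}

\begin{Ex}
Let $G=GSp_{2g}$, and let $Q_1$ be the stabilizer of a Lagrangian sub-space. Then $S$ has dimension zero,
$G_1=\BG_m$, $Q_1/P_1=GL_g$, $r=1$ and $d=g-1$. By Corollary~\ref{Ccoh}, for any operation $\Phi$, the
stalks of the cohomology sheaves of $\Phi j_*\mu(\BV)$ at the points of $S$ are direct sums of Tate Hodge
structures.

For $g=2$, we are in the situation of \cite[Ex.~7.31]{W}. Here $\cT=\mathbb P^1(\BQ)$, and $\St$ is the
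group of divisors of degree zero on this set. The triangle of Main Theorem~\ref{MT2}~(b) relates modular
symbols for $\Gamma\subset SL_2(\BQ)$, the cohomology of $\Gamma$, and the cohomology of its cusps,
compatibly with Hodge structures and with Galois actions.
\end{Ex}

\end{document}
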